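# Twisted Pixton classes, the noncommutative KdV hierarchy, and a closed formula for all ψ-integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buryak and Rossi proved that the generating series of ψ-integrals of Pixton's class solves the noncommutative KdV hierarchy in the times $t^0_d$. We prove the same for the $k$-twisted Pixton class, for every integer $k$, and we find explicit equations for all the remaining times $t^a_d$. We then solve these equations. The result is a closed formula for the integral of any monomial in ψ-classes against any graded piece of any twisted Pixton class. Its top-degree case answers a question of Costantini, Sauvaget and Schmitt.

## 1. Introduction

### 1.1. Notation

Let $k\in\mathbb Z$ and $2g-2+n>0$. Let $A=(a_1,\dots,a_n)\in\mathbb Z^n$ satisfy $|A|:=\sum a_i=k(2g-2+n)$. For a vertex $v$ of a stable graph $\Gamma$, put $\chi_v=2g(v)-2+n(v)$. A *$k$-weighting mod $r$* is a function $w$ from the half-edges to $\{0,\dots,r-1\}$ such that, modulo $r$, the $i$-th leg has weight $a_i$, the two weights on each edge sum to $0$, and the weights at $v$ sum to $k\chi_v$. The class

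$$
\sum_{\Gamma,w}\frac{r^{-h^1(\Gamma)}}{|\mathrm{Aut}\,\Gamma|}\,\xi_{\Gamma*}\Bigg[\prod_v e^{-\frac{\mu^2}{2}k^2\kappa_1(v)}\prod_i e^{\frac{\mu^2}{2}a_i^2\psi_i}\prod_{\{h,h'\}}\frac{1-e^{-\frac{\mu^2}{2}w(h)w(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\Bigg] \tag{1}
$$

on $\overline{\mathcal M}_{g,n}$ is polynomial in $r$ for large $r$ [JPPZ, §1.1]. Its constant term is the *twisted Pixton class*

$$
\mathsf P^k_g(A)=\sum_j \mu^{2j}\,2^{-j}P^{j,k}_g(A),\qquad P^{j,k}_g(A)\in H^{2j}(\overline{\mathcal M}_{g,n}).
$$

Clader and Janda [CJ] proved that $P_g^{j,k}(A)=0$ for $j>g$. The top part $\mathrm{DR}^k_g(A)=2^{-g}P^{g,k}_g(A)$ is the twisted double ramification cycle.

Set $\mathsf P_g^k(A)=0$ if $|A|\ne k(2g-2+n)$, and let

$$
\mathcal F^k=\sum_{g\ge0,\,n\ge1}\frac{\varepsilon^{2g}}{n!}\sum_{a_i\in\mathbb Z,\ d_i\ge0}\Big(\int_{\overline{\mathcal M}_{g,n}}\mathsf P^k_g(A)\prod_i\psi_i^{d_i}\Big)\prod_i t^{a_i}_{d_i}.
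$$

Put $x=t^0_0$, $\hbar=\varepsilon\mu$ and $S(z)=(e^{z/2}-e^{-z/2})/z$. Define elements of $\mathbb Q[\mu,e^{\pm y}][[\varepsilon,t]]$ by

$$
f^k=\sum_{b\in\mathbb Z}e^{by}\frac{\partial\mathcal F^k}{\partial t_0^{-b}},\qquad
\phi^k=\frac{S(\hbar\partial_x)}{S(\hbar\partial_x\partial_y)}f^k,\qquad u^k=\partial_x\phi^k .
$$

Our $y$ is $\sqrt{-1}$ times the $y$ of [BR], so the Moyal product is

$$
F*G=F\exp\Big(\tfrac\hbar2\big(\overleftarrow{\partial_y}\overrightarrow{\partial_x}-\overleftarrow{\partial_x}\overrightarrow{\partial_y}\big)\Big)G .
$$

The *noncommutative KdV (ncKdV) hierarchy* is

$$
\frac{\partial L}{\partial t^0_d}=\frac{\varepsilon^{2d}}{(2d+1)!!}\big[(L^{d+1/2})_+,L\big],\qquad L=\partial_x^2+2\varepsilon^{-2}u,
$$

where coefficients are multiplied using $*$. Its first equation is

$$
\frac{\partial u}{\partial t^0_1}=\partial_x\Big(\frac{u*u}{2}+\frac{\varepsilon^2}{12}u_{xx}\Big). \tag{2}
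$$

### 1.2. Previous results

**Theorem (Buryak–Rossi [BR], conjectured in [BR2]).** *The series $u^0$ satisfies the ncKdV hierarchy.*

This concerns the twist $k=0$ and the times $t^a_d$ with $a=0$. The DR/DZ equivalence behind it has since been proved in general by Blot–Lewański–Shadrin [BLS] and Blot–Sauvaget–Shadrin [BSS]. That equivalence expresses the flows as integrals over double ramification cycles, but does not evaluate them. They were evaluated for $a=0$ in [BR1].

Closed formulas for $\int P^{j,k}_g(A)\prod\psi_i^{d_i}$ in all genera were known in the following cases.

- $j=0$, all monomials: the Witten–Kontsevich numbers [Ok, BDY, Bu].
- $k=0$, $j=g$, all monomials: Buryak–Shadrin–Spitz–Zvonkine [BSSZ].
- $k=0$, $n=2$, all $j$, a power of one ψ-class: [BR2, BR].
- All $k$, $j=g$, a power of one ψ-class: Costantini–Sauvaget–Schmitt [CSS].

The first open question in [CSS, §1.5] asks for the integrals of arbitrary ψ-monomials over $\mathrm{DR}^k_g(A)$.

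### 1.3. New results

Define $R(a,z)=\sum_{d\ge0}R_{a,d}\,z^d$ by

$$
R(a,z)=e^{ay}\sum_{m\ge0}z^m\!\!\int\limits_{0\le\tau_1\le\dots\le\tau_m\le1}\!\!\exp\Big(\hbar a\sum_i(\tau_i-\tfrac12)p_i+\frac{\varepsilon^2z}{2}\sum_{i,j}\big(\min(\tau_i,\tau_j)-\tau_i\tau_j\big)p_ip_j\Big)\underbrace{u*\dots*u}_{m}\,d\tau, \tag{3}
$$

where $p_i$ is $\partial_x$ acting on the $i$-th factor. For example,

$$
R_{a,0}=e^{ay},\qquad R_{a,1}=e^{ay}S(a\hbar\partial_x)u,\qquad R_{0,2}=\tfrac12u*u+\tfrac{\varepsilon^2}{12}u_{xx}.
$$

We write $F[u^k]$ for the result of substituting $u=u^k$ in $F$.

**Theorem A.** *For every $k\in\mathbb Z$, the series $u^k$ satisfies the ncKdV hierarchy. Moreover, for all $a\in\mathbb Z$ and $d\ge0$,*

$$
\frac{\partial\phi^k}{\partial t^a_d}=R_{a,d+1}[u^k],\qquad\text{and hence}\qquad \frac{\partial u^k}{\partial t^a_d}=\partial_xR_{a,d+1}[u^k]. \tag{4}
$$

*When all times other than $x$ vanish, $u^k=xe^{-ky}$.*

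Thus one explicit hierarchy governs all twists, and $k$ enters only through the initial condition.

To state the closed formula, let $a_i,z_i,\theta,\nu$ be independent variables. Put $Z=\sum z_i$ and $\lambda_i=a_i/z_i$, and let

$$
\ell(s)=\frac1k\log\Big(\big(1-\tfrac sZ\big)e^{k\theta/2}+\tfrac sZ\,e^{-k\theta/2}\Big).
$$

This is a power series in $\theta$ whose coefficients are polynomial in $k$. At $k=0$ it equals $\theta(\frac12-\frac sZ)$. Later expressions containing $1/k$ are understood in the same way.

For $\sigma\in S_n$ let $Z^\sigma_i=z_{\sigma(1)}+\dots+z_{\sigma(i)}$. Define

$$
\Pi=\frac1{z_1\cdots z_n}\sum_{\sigma\in S_n}\frac{\exp\Big(\sum_{i=1}^n\lambda_{\sigma(i)}\int_{Z^\sigma_{i-1}}^{Z^\sigma_i}\ell(s)\,ds\Big)}{\prod_{i=1}^{n-1}(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})},
\qquad
\mathsf H=\exp\Big(-\frac\nu2\sum_{i=1}^n z_i\frac{\partial^2}{\partial a_i^2}\Big).
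$$

**Theorem B.** *The coefficient of each power of $\theta$ in $\Pi$ is polynomial in $a_1,\dots,a_n$ and $k$. If $k\in\mathbb Z$, $n\ge1$, $2g-2+n>0$ and $|A|=k(2g-2+n)$, then*

$$
\sum_{j=0}^g\nu^{g-j}\int_{\overline{\mathcal M}_{g,n}}\frac{2^{-j}P^{j,k}_g(A)}{\prod_i(1-z_i\psi_i)}
=Z^{2g-2+n}\,[\theta^{2g-1+n}]\;\frac{\exp\big(\frac\nu2\int_0^Z\ell(s)^2ds\big)\;\mathsf H\,\Pi}{S(\theta)\,S(k\theta)^{2g-1+n}}. \tag{5}
$$

*Here $\mathsf H$ is applied at fixed $k$, before the integers $a_i$ are substituted. In particular, at $\nu=0$,*

$$
\int_{\overline{\mathcal M}_{g,n}}\frac{\mathrm{DR}^k_g(A)}{\prod_i(1-z_i\psi_i)}=Z^{2g-2+n}\,[\theta^{2g-1+n}]\;\frac{\Pi}{S(\theta)\,S(k\theta)^{2g-1+n}}. \tag{6}
$$

Formula (6) answers the question of [CSS]. That paper extends the cycle polynomially to all $A\in\mathbb Z^n$, with $k=|A|/(2g-2+n)$ rational. Both sides of (6) are polynomial in $A$, so (6) holds in that generality too.

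To our knowledge, Theorem A is new whenever $k\neq0$, and so are the explicit flows with $a\ne0$. Theorem B covers all four cases listed in §1.2, as well as all the remaining ones.

### 1.4. Method and credits

Section 2 expresses $R$ through a star-exponential and computes all iterated flows. It adapts Manakov's argument shift [Ma] and the permutation sums of the matrix-resolvent method [BDY].

Section 3 proves (4) for $k=0$, using equation (2) for $u^0$ from [BR]. The idea of combining one flow with the dilaton equation comes from [BG, BR].

Section 4 shows that differential equations for $k=0$ transfer to every twist. Section 5 evaluates the iterated flows on the initial condition and proves Theorem B.

## 2. The flows

Let $\mathcal A=\mathbb Q[\mu^{\pm1}][u_{i,j}:i,j\ge0]$, where $u_{i,j}=\partial_x^i\partial_y^ju$. Put $\nu=\mu^{-2}$, so that $\nu\hbar^2=\varepsilon^2$.

Call a derivation *evolutionary* if it commutes with $\partial_x$ and $\partial_y$ and kills all parameters and all functions of $y$. It is determined by its value on $u$, and it is also a derivation of $*$.

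Let $D_{a,d}$ be the evolutionary derivation with $D_{a,d}u=\partial_xR_{a,d+1}$. Put $D(a,z)=\sum_dz^dD_{a,d}$ and

$$
K_n=D(a_n,z_n)\cdots D(a_2,z_2)\,\frac{R(a_1,z_1)}{z_1}.
$$

By (3), $z_1K_n$ is $e^{|A|y}$ times a power series in $\varepsilon,z_1,\dots,z_n$ with coefficients in $\mathcal A[a_1,\dots,a_n]$. We may therefore compute it with formal variables $a_i$, and afterwards substitute integers into these polynomial coefficients.

In this section the $a_i$ are formal. We work in $\mathcal A[y][[\varepsilon,a_i,z_i]]$, inverting the central non-zero-divisors $\varepsilon$, $z_i$ and $a_iz_j-a_jz_i$ when necessary. Set

$$
U=u+\tfrac\nu2y^2,\qquad E(a,z)=\exp_*(ay+zU).
$$

**Lemma 1.** *We have $R(a,z)=e^{-\frac{\nu z}{2}\partial_a^2}E(a,z)$ and $\partial R_{a,d+1}/\partial u_{0,0}=R_{a,d}$.*

*Proof.* Let $V(y)=ay+\nu zy^2/2$. Duhamel's formula gives

$$
E=\sum_m z^m\int_{0\le\tau_1\le\dots\le\tau_m\le1}e^{\tau_1V}*u*e^{(\tau_2-\tau_1)V}*\dots*u*e^{(1-\tau_m)V}\,d\tau .
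$$

In an iterated Moyal product, a factor depending only on $y$ has its argument shifted by $+\hbar p_j/2$ for each factor $u$ on its right, and by $-\hbar p_j/2$ for each factor $u$ on its left. The integrand is therefore

$$
\exp\Big(\int_0^1V(y+\hbar\gamma(s))\,ds\Big)\,u*\dots*u,\qquad \gamma(s)=\sum_jp_j\big(\mathbf 1_{s<\tau_j}-\tfrac12\big).
$$

On $[0,1]$, the function $\gamma$ has mean $\bar\gamma=\sum_j(\tau_j-\frac12)p_j$ and variance

$$
\operatorname{Var}\gamma=\sum_{i,j}\big(\min(\tau_i,\tau_j)-\tau_i\tau_j\big)p_ip_j .
$$

With $Y=y+\hbar\bar\gamma$, the exponent equals $aY+\frac{\nu z}2Y^2+\frac{\varepsilon^2z}2\operatorname{Var}\gamma$. The operator $e^{-\nu z\partial_a^2/2}$ removes the middle term, and this gives (3).

The evolutionary derivation $\partial/\partial u_{0,0}$ sends $ay+zU$ to the central element $z$. So it multiplies $E$, and hence $R$, by $z$. ∎

Write $E_i=E(a_i,z_i)$ and

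$$
B_n=\frac{\hbar^{1-n}}{z_1\cdots z_n}\sum_{\sigma\in S_n}\frac{E_{\sigma(1)}*\dots*E_{\sigma(n)}}{\prod_{i=1}^{n-1}(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})}.
$$

**Proposition 2.** *The expression $z_1B_n$ is a power series in $\varepsilon,a_i,z_i$, and $K_n=\mathsf HB_n$. In particular,*

$$
D_{b,e}R_{a,d+1}=D_{a,d}R_{b,e+1}, \tag{7}
$$

*so the derivations $D_{a,d}$ commute.*

*Proof.* Put $M_i=E_i/z_i$ and $X_i=a_iy+z_iU$. Let $\nabla_i$ be the evolutionary derivation with $\nabla_iu=\partial_xM_i$. This is a power series, since $E_i=e^{a_iy}$ at $z_i=0$.

All commutators below are taken with respect to $*$. We have $[y,F]=\hbar\partial_xF$. From $[X_i,M_i]=0$ we get $[U,M_i]=-\lambda_i[y,M_i]$. Hence, for $j\neq i$,

$$
[X_j,M_i]=z_j(\lambda_j-\lambda_i)[y,M_i]=\hbar(\lambda_j-\lambda_i)\nabla_iX_j .
$$

The $*$-derivations $[\,\cdot\,,M_i]$ and $\hbar(\lambda_j-\lambda_i)\nabla_i$ agree on $X_j$, so they agree on $\exp_*X_j$. Thus

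$$
\nabla_iM_j=\frac{M_j*M_i-M_i*M_j}{\hbar(\lambda_j-\lambda_i)}. \tag{8}
$$

We claim that $B_n=\nabla_nB_{n-1}$. By (8), $\hbar\nabla_n$ acts on a product of the $M_j$ by inserting $M_n$ in every possible position. Insertion before the first factor $M_p$ has coefficient $1/(\lambda_n-\lambda_p)$. Insertion after the last factor $M_p$ has coefficient $1/(\lambda_p-\lambda_n)$. Insertion between $M_p$ and $M_{p'}$ has coefficient

$$
\frac1{\lambda_p-\lambda_n}+\frac1{\lambda_n-\lambda_{p'}}=\frac{\lambda_p-\lambda_{p'}}{(\lambda_p-\lambda_n)(\lambda_n-\lambda_{p'})}.
$$

In each case we obtain the coefficient prescribed in $B_n$, which proves the claim.

So $B_n=\nabla_n\cdots\nabla_2M_1$, and $z_1B_n$ is a power series. In this expression only the factor with index $i$ depends on $(a_i,z_i)$. By Lemma 1, $\mathsf H$ replaces $\nabla_i$ by $D(a_i,z_i)$ and $M_1$ by $R(a_1,z_1)/z_1$. Hence $K_n=\mathsf HB_n$.

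Equation (7) follows from the symmetry of $B_2$. ∎

## 3. The untwisted case

**Proposition 3.** *Equation (4) holds for $k=0$.*

*Proof.* Write $\phi=\phi^0$ and $u=u^0$. Introduce the derivations

$$
\mathsf J=\sum_{b,e}t^b_{e+1}\frac{\partial}{\partial t^b_e},\qquad
\mathsf N=\varepsilon\partial_\varepsilon+\sum_{b,e}t^b_e\frac{\partial}{\partial t^b_e},\qquad
\mathsf L=\partial_x-\mathsf J,\qquad \mathsf D=\frac{\partial}{\partial t^0_1}-\mathsf N .
$$

Up to terms independent of $t$, the string and dilaton equations [BR, §3.1 and §4] read

$$
\mathsf L\mathcal F^0=\tfrac12\sum_bt^b_0t_0^{-b},\qquad \mathsf D\mathcal F^0=-2\mathcal F^0 .
$$

We have $[\mathsf L,\partial/\partial t^a_d]=\partial/\partial t^a_{d-1}$, read as $0$ for $d=0$. We also have $[\mathsf D,\partial/\partial t^a_d]=\partial/\partial t^a_d$ and $[\mathsf D,\varepsilon\partial_x]=0$. It follows that

$$
\mathsf L\phi=\sum_be^{by}t_0^b,\qquad \mathsf Lu=1,\qquad \mathsf D\frac{\partial\phi}{\partial t^a_d}=0,\qquad \mathsf D(\varepsilon^i\partial_x^i\partial_y^ju)=0 .
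$$

Fix $a$. Put $\Psi_d=\partial\phi/\partial t^a_d-R_{a,d+1}[u]$ and $\Psi_{-1}=0$. In (3), each $x$-derivative comes with exactly one factor $\varepsilon$. Together with Lemma 1, this gives

$$
\mathsf L\Psi_d=\Psi_{d-1},\qquad \mathsf D\Psi_d=0. \tag{9}
$$

Assume by induction that $\Psi_{d-1}=0$. Put $\Phi=\partial_x\Psi_d$. By (9), $\Phi=\mathsf J\Psi_d$.

By [BR], $u$ satisfies (2). Hence $\partial u/\partial t^a_d$ satisfies the linearization of (2) at $u$. So does $\partial_xR_{a,d+1}[u]$, by (7) with $(b,e)=(0,1)$. Their difference $\Phi$ therefore satisfies it as well. By (9), $\partial\Phi/\partial t_1^0=(\mathsf N+1)\Phi$, so

$$
(\mathsf N+1)\Phi=\tfrac12(u_x*\Phi+\Phi*u_x)+\tfrac12(u*\Phi_x+\Phi_x*u)+\tfrac{\varepsilon^2}{12}\Phi_{xxx}. \tag{10}
$$

Grade series by total degree in $\varepsilon$ and $t$. Suppose $\Phi\ne0$, and let $\Phi_m$ be its lowest nonzero component, of degree $m$. Since $\Phi=\mathsf J\Psi_d$, we have $m\geq1$.

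Now $\partial_x^i\Phi=\mathsf J^i\Phi$, and $\mathsf J$ preserves degree. So no $\partial_x^i\partial_y^j\Phi$ has terms of degree below $m$. Also $u$ has constant term $0$, and $u_x=1+\mathsf Ju$ has constant term $1$. The degree $m$ part of (10) is thus $(m+1)\Phi_m=\Phi_m$, a contradiction. Hence $\mathsf J\Psi_d=0$.

A series killed by $\mathsf J$ is independent of $t$. To see this, split it according to the multiset of upper indices and the sum of lower indices of its monomials. Each piece is a polynomial in $t$ killed by $\mathsf J$. If a piece involved a variable $t^b_e$, with $e$ maximal, its image under $\mathsf J$ would involve $t^b_{e+1}$.

So $\Psi_d$ is independent of $t$. By (9) it is also independent of $\varepsilon$. Finally, it vanishes at $\varepsilon=t=0$, because $\mathcal F^0|_{\varepsilon=0}$ starts with cubic terms and $R_{a,d+1}|_{\varepsilon=0}=e^{ay}u^{d+1}/(d+1)!$. ∎

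**Remark.** At $\varepsilon=0$ we have

$$
\partial_x^i\partial_y^ju^0=\delta_{i,1}\delta_{j,0}+\sum_bb^je^{by}t^b_i+O(t^2).
$$

The linear parts are linearly independent, so a differential polynomial is determined by its value on $u^0$. Hence $D_{0,d}$ is the $d$-th ncKdV flow, and the $D_{a,d}$ form the full Dubrovin–Zhang hierarchy of Pixton's class in the coordinate $u$.

## 4. Changing the twist

We will show that the untwisted theory depends on the times $t^b_1$ through differential polynomials in

$$
\rho=1-\sum_bt_1^be^{by}
$$

and $\rho^{-1}$. The $k$-twisted theory is obtained by substituting $\rho=e^{ky}$.

### 4.1. Polynomiality of the graph sums

Let $G$ be a connected graph with oriented edges. For an edge $e$ put $\partial e=\mathbf 1_{\mathrm{head}(e)}-\mathbf 1_{\mathrm{tail}(e)}\in\mathbb Z^{V(G)}$. Let $\delta\in\mathbb Z^{V(G)}$ have sum zero, and let $Q$ be a polynomial in $r$ and in variables $w_e$. Define

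$$
\Sigma_{G,Q}(\delta)=r^{-h^1(G)}\sum_wQ(r,w).
$$

The sum is over $w\in\{0,\dots,r-1\}^{E(G)}$ with $\sum_e w_e\,\partial e\equiv\delta \pmod r$. By [JPPZ, Proposition 3″], it is a polynomial in $r$ for large $r$. Let $C_{G,Q}(\delta)$ be its constant term.

The next lemma is the polynomiality theorem of Pixton–Zagier and Spelier (see [Sp]). We include a proof of the form we need.

**Lemma 4.** *$C_{G,Q}(\delta)$ is a polynomial in $\delta$.*

*Proof.* We use induction on the number of edges, and then on the degree of $Q$ in $w$. The cases of no edges and of $Q=0$ are trivial.

Fix an edge $e$. Put $\Delta Q=Q|_{w_e\mapsto w_e+1}-Q$ and $Q'=(Q|_{w_e=0}-Q|_{w_e=r})/r$. Both are polynomials. Adding $1$ to $w_e$ modulo $r$ is a bijection from the weightings for $\delta$ to those for $\delta+\partial e$. Hence

$$
\Sigma_{G,Q}(\delta+\partial e)-\Sigma_{G,Q}(\delta)=\Sigma_{G,\Delta Q}(\delta)+r^{1-h^1(G)}\sum_{w:\,w_e=r-1}Q' ,
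$$

where the last sum is over weightings for $\delta$.

If $e$ is not a bridge, the last term is $\Sigma_{G-e,Q'}(\delta+\partial e)$. If $e$ is a bridge, then for large $r$ the last term is either zero, or $r$ times a sum of products of sums $\Sigma$ for the two components of $G-e$. Its constant term is then zero.

By induction, $C_{G,Q}(\delta+\partial e)-C_{G,Q}(\delta)$ is a polynomial in both cases. The vectors $\partial e$, for $e$ in a spanning tree, form a basis of the lattice of all $\delta$. So $C_{G,Q}$ is a polynomial. ∎

### 4.2. Universal correlators

Let $\mathcal R=\mathbb Q[\mu,e^{\pm y}][\rho^{\pm1},\rho',\rho'',\dots]$, with the derivation $\partial_y$. Put $T=\sum_bt^b_1e^{by}$. Define homomorphisms of differential $\mathbb Q[\mu,e^{\pm y}]$-algebras by

$$
\iota_k(\rho)=e^{ky},\qquad \iota(\rho)=1-T .
$$

The map $\iota$ is injective. Indeed, set $t^b_1=0$ unless $0\le b\le J$. By the Vandermonde determinant, $\iota(\rho),\dots,\iota(\rho^{(J)})$ are then obtained from $t^0_1,\dots,t^J_1$ by an invertible affine change of variables. So they are algebraically independent.

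For a list $I=((a_1,d_1),\dots,(a_n,d_n))$, possibly empty, write $\partial^I=\prod_i\partial/\partial t^{a_i}_{d_i}$.

**Proposition 5.** *For each $g$ and $I$ there is $W_{g,I}\in\mathcal R$ such that*

$$
\iota_k(W_{g,I})=[\varepsilon^{2g}]\,\partial^If^k\big|_{t=0}\qquad\text{for all }k\in\mathbb Z, \tag{11}
$$

$$
\iota(W_{g,I})=[\varepsilon^{2g}]\,\partial^If^0\big|_{t^b_d=0\text{ for all }d\ne1}. \tag{12}
$$

*Proof.* We use the following consequence of dimension twice:

$(\dagger)$ On $\overline{\mathcal M}_{0,p+m}$ with $p\le2$, a product of $m$ ψ-classes vanishes.

If $g=0$ and $n\le1$, take $W_{g,I}=0$. Then (11) is trivial and (12) follows from $(\dagger)$.

*Construction.* In the remaining cases, consider stable graphs $\Gamma$ of genus $g$ with legs $0,1,\dots,n$. Leg $0$ corresponds to the derivative in the definition of $f^k$. Let $A_v$ be the sum of the $a_i$ over the legs $i\geq1$ at $v$, and put

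$$
\beta_v=A_v-k\chi_v .
$$

The weight of leg $0$ is $a_0=-\sum_v\beta_v$. The weights of the non-leg half-edges at $v$ must sum, modulo $r$, to $-\beta_v-a_0$ if $v$ carries leg $0$, and to $-\beta_v$ otherwise. Also $w(h)w(h')=w(h)(r-w(h))$ on each edge.

Take the summand of $\Gamma$ in (1), omit the $\kappa_1$ factors, and multiply by $\prod_{i\ge1}\psi_i^{d_i}$. Sum over $w$ and take the constant term in $r$. By Lemma 4, the expression under $\xi_{\Gamma*}$ has the form

$$
\frac1{|\mathrm{Aut}\,\Gamma|}\sum_{\mathbf e}c_{\Gamma,\mathbf e}(\beta)\prod_h\psi_h^{e_h}.
$$

Here $h$ runs over all half-edges, including legs. The $c_{\Gamma,\mathbf e}$ are polynomials in the $\beta_v$ over $\mathbb Q[\mu]$. They depend on $I$ but not on $k$.

For each vertex define

$$
Y_{v,\mathbf e}=\sum_{m\ge0}\frac{\rho^{-\chi_v-m}}{m!}\int_{\overline{\mathcal M}_{g(v),n(v)+m}}\prod_{h\text{ at }v}\psi_h^{e_h}\;\prod_{j=1}^m\tilde\psi_j\Big(\rho-e^{\frac{\mu^2}2\tilde\psi_j\partial_y^2}\rho\Big),
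$$

where $\tilde\psi_j$ are the ψ-classes at the $m$ extra points. The $j$-th extra factor is divisible by $\tilde\psi_j^2$. So the sum is finite, and $Y_{v,\mathbf e}\in\mathcal R$. Moreover $Y_{v,\mathbf e}=0$ if $\sum_{h\text{ at }v} e_h>3g(v)-3+n(v)$. We can therefore set

$$
W_{g,I}=\sum_{\Gamma,\mathbf e}\frac1{|\mathrm{Aut}\,\Gamma|}\,c_{\Gamma,\mathbf e}\big((\partial_y^{(v)})_v\big)\prod_v\big(e^{A_vy}\,Y_{v,\mathbf e}\big), \tag{13}
$$

where $\partial_y^{(v)}$ differentiates the factor indexed by $v$.

*Proof of (11).* We use the standard identity [KMZ, MZ]

$$
\sum_{m\ge0}\frac1{m!}\int_{\overline{\mathcal M}_{g,p+m}}\prod_{h=1}^p\psi_h^{e_h}\prod_{j=1}^m\tilde\psi_j\big(1-e^{c\tilde\psi_j}\big)=\int_{\overline{\mathcal M}_{g,p}}e^{-c\kappa_1}\prod_{h=1}^p\psi_h^{e_h}.
$$

With $c=\mu^2k^2/2$ it gives

$$
\iota_k\big(e^{A_vy}Y_{v,\mathbf e}\big)=e^{\beta_vy}\int_{\overline{\mathcal M}_{g(v),n(v)}} e^{-\frac{\mu^2}2k^2\kappa_1}\prod_{h\text{ at }v}\psi_h^{e_h}.
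$$

So $\partial_y^{(v)}$ acts as multiplication by $\beta_v$, and (13) becomes $e^{-a_0y}\int\mathsf P^k_g(a_0,A)\prod\psi_i^{d_i}$. This is (11).

*Proof of (12).* The right side of (12) is a sum over graphs for $k=0$ with extra legs. An extra leg of weight $b$ carries the factor $t^b_1\,\tilde\psi\, e^{\mu^2b^2\tilde\psi/2}$.

By $(\dagger)$, a graph contributes zero if deleting its extra legs makes a vertex unstable. (An unstable vertex of genus one cannot arise, because the graph is connected and has leg $0$.) We may therefore sum over the graphs $\Gamma$ above, with weight $1/|\mathrm{Aut}\,\Gamma|$, and over all assignments of the extra legs to vertices.

The remaining factors are given by the same polynomials $c_{\Gamma,\mathbf e}(\beta)$, where $\beta_v$ is now $A_v$ plus the sum of the extra weights at $v$. The factor $e^{-a_0y}$ equals $\prod_ve^{\beta_vy}$. So the right side of (12) is (13) with $Y_{v,\mathbf e}$ replaced by

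$$
\sum_{m\ge0}\frac1{m!}\int_{\overline{\mathcal M}_{g(v),n(v)+m}}\prod_{h\text{ at }v}\psi_h^{e_h}\prod_{j=1}^m\Big(\tilde\psi_j\,e^{\frac{\mu^2}2\tilde\psi_j\partial_y^2}\,T\Big). \tag{14}
$$

For $\rho=1-T$ we have

$$
\tilde\psi\,e^{\frac{\mu^2}2\tilde\psi\partial_y^2}T=\tilde\psi\,T+\tilde\psi\big(\rho-e^{\frac{\mu^2}2\tilde\psi\partial_y^2}\rho\big).
$$

Fix the number $m$ of insertions of the second kind. By the dilaton equation, summing over insertions of the first kind gives the factor $(1-T)^{-\chi_v-m}$. Thus (14) equals $\iota(Y_{v,\mathbf e})$, which proves (12). ∎

**Corollary 6 (transfer principle).** *Let $\mathcal E[f]$ be a power series in $\varepsilon$ whose coefficients are polynomials over $\mathbb Q[\mu,e^{\pm y}]$ in the derivatives $\partial_y^j\partial^If$ of an unknown $f$. If $\mathcal E[f^0]=0$, then $\mathcal E[f^k]=0$ for all $k\in\mathbb Z$.*

*Proof.* Every $t$-derivative of $\mathcal E$ is an expression of the same kind that vanishes on $f^0$. So it suffices to prove $\mathcal E[f^k]|_{t=0}=0$.

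In $\mathcal E$, replace each $\partial_y^j\partial^If$ by $\sum_g\varepsilon^{2g}\partial_y^jW_{g,I}$. This gives an element of $\mathcal R[[\varepsilon]]$. By (12) it is killed by $\iota$, so it is zero. Now apply $\iota_k$ and use (11). ∎

### 4.3. Proof of Theorem A

Written in terms of $f$, both the ncKdV equations and the equations (4) have the form required in Corollary 6. They hold for $k=0$, by [BR] and Proposition 3 respectively. Hence they hold for every $k$.

For the initial condition, consider $\int_{\overline{\mathcal M}_{g,m+1}}\mathsf P^k_g(-b,0,\dots,0)$ with $m\ge1$. By [CJ], it vanishes unless $3g-2+m\le g$. Together with stability, this forces $g=0$ and $m=2$. Then $b=-k$ and the integral is $1$.

So $\partial_xf^k=xe^{-ky}$ when all other times vanish. The operator $S(\hbar\partial_x)/S(\hbar\partial_x\partial_y)=1+O(\partial_x^2)$ fixes this function. ∎

## 5. Proof of the closed formula

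### 5.1. The twisted string equation

The following equation is well known. We include a direct check.

**Lemma 7.** *If $2g-2+n>0$, then*

$$
\int_{\overline{\mathcal M}_{g,n+1}}\frac{\mathsf P^k_g(A,k)}{\prod_{i\le n}(1-z_i\psi_i)}=Z\int_{\overline{\mathcal M}_{g,n}}\frac{\mathsf P^k_g(A)}{\prod_{i\le n}(1-z_i\psi_i)} .
$$

*Proof.* A weighted graph on the left comes from one on the right. The new leg is attached either to an existing vertex, or to a new trivalent vertex of genus zero placed on an edge or a leg.

At an existing vertex, $\kappa_1-\psi_{n+1}$ is the pullback of $\kappa_1$. The ordinary string equation then replaces the ψ-dependent factor $F$ by $\sum_h(F-F|_{\psi_h=0})/\psi_h$, summed over the old half-edges at that vertex. We collect all terms by edges and legs.

An edge with factor $F(\psi,\psi')=(1-e^{-c(\psi+\psi')})/(\psi+\psi')$ contributes

$$
\frac{F(\psi,\psi')-F(0,\psi')}{\psi}+\frac{F(\psi,\psi')-F(\psi,0)}{\psi'}+F(\psi,0)F(0,\psi')=0 .
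$$

The $i$-th leg has factor $F=e^{c\psi}/(1-z_i\psi)$, with $c=\mu^2a_i^2/2$. A new vertex on this leg creates an edge with $w(h)w(h')=|a_i|(r-|a_i|)$. In the constant term this may be replaced by $-a_i^2$. So the leg contributes $(F-1)/\psi+(1-e^{c\psi})/\psi=z_iF$. ∎

### 5.2. Star-exponentials of the initial condition

Put $u_0=xe^{-ky}$ and $q=\hbar e^{-ky}$. From now on, $\theta$ is the power series in $qZ$ defined by

$$
\theta S(k\theta)=\tfrac2k\sinh\tfrac{k\theta}2=qZ. \tag{15}
$$

Then $\ell(s)=\frac1k\log(e^{k\theta/2}-kqs)$. This is a power series in $q$ with coefficients in $\mathbb Q[k,Z,s]$.

**Lemma 8.** *Let $V_i(y)=\lambda_iy+\nu y^2/2$ and $Z_i=z_1+\dots+z_i$. At $u=u_0$,*

$$
E_1*\dots*E_n=\frac{e^{x\theta/\hbar}}{\cosh(k\theta/2)}\,\exp\Big(\sum_{i=1}^n\int_{Z_{i-1}}^{Z_i}V_i\big(y+\ell(s)\big)\,ds\Big).
$$

*Proof.* Let $G(s)=\exp_*(su_0)$. For a function $F(y)$ we have $[u_0,F]=-\hbar e^{-ky}F'$. The flow of the vector field $-\hbar e^{-ky}\partial_y$ is

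$$
y_s=y+\tfrac1k\log(1-k\hbar se^{-ky}).
$$

Therefore

$$
G(s)*F(y)=F(y_s)*G(s). \tag{16}
$$

By (16), the series $H(\tau)=\exp\big(\int_0^{\tau z_i}V_i(y_s)ds\big)*G(\tau z_i)$ satisfies $H'=H*z_i(V_i+u_0)$ and $H(0)=1$. So $H(1)=E_i$. Using (16) again, we get

$$
E_1*\dots*E_n=\exp\Big(\sum_i\int_{Z_{i-1}}^{Z_i}V_i(y_s)\,ds\Big)*G(Z). \tag{17}
$$

Next we compute $G(Z)$. Put $c=1/\cosh(k\theta/2)$, $\eta=\tanh(k\theta/2)$ and $\tilde G=c\,e^{x\theta/\hbar}$. From (15),

$$
\partial_Z\theta=\hbar e^{-ky}c,\qquad \partial_y\theta=-2\eta,\qquad \partial_y\eta=-kc^2\eta .
$$

The definition of $*$ gives

$$
\begin{aligned}
u_0*\tilde G&=e^{-ky}\big(x-\tfrac\hbar2\partial_y\big)e^{-k\hbar\partial_x/2}\tilde G
=e^{-ky}\big(x-\tfrac\hbar2\partial_y\big)\big[(1-\eta)e^{x\theta/\hbar}\big]\\
&=e^{-ky}c^2\big(x-\tfrac{\hbar k}2\eta\big)e^{x\theta/\hbar}=\partial_Z\tilde G .
\end{aligned}
$$

Since $\tilde G=1$ at $Z=0$, we conclude that $G(Z)=\tilde G$.

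Consequently

$$
F(y)*G(Z)=F(y+\tfrac\hbar2\partial_x)G(Z)=F(y+\tfrac\theta2)\,G(Z).
$$

Replacing $y$ by $y+\theta/2$ turns $y_s$ into $y+\ell(s)$. The lemma now follows from (17). ∎

### 5.3. Proof of Theorem B

*Polynomiality.* We have

$$
V_i(y+\ell)=V_i(y)+(\lambda_i+\nu y)\ell+\tfrac\nu2\ell^2 .
$$

The differences $\lambda_i-\lambda_j$ are unchanged by the shift $a_i\mapsto a_i+\nu yz_i$. So Lemma 8, applied to every ordering of the factors, gives

$$
B_n[u_0]=\hbar^{1-n}\,\frac{e^{x\theta/\hbar}\,e^{\frac\nu2\int_0^Z\ell^2}}{\cosh(k\theta/2)}\;e^{|A|y+\frac\nu2Zy^2}\;\Pi\big|_{a_i\mapsto a_i+\nu yz_i}. \tag{18}
$$

Set $x=y=0$. By Proposition 2, each coefficient of $z_1\Pi$ in the variable $q$ is then a power series in the $a_i,z_i$. By definition, it becomes a polynomial after multiplication by the homogeneous polynomial $z_1\cdots z_n\prod_{i<j}(a_iz_j-a_jz_i)$. So it is itself a polynomial.

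This divisibility holds for every integer $k$, and the numerator is polynomial in $k$. So it holds identically in $k$. Re-expanding in $\theta$ by (15) introduces only powers of $Z$ in the denominators. This proves the first assertion.

*The iterated flows.* For any polynomial $F$ in the $a_i$,

$$
\mathsf H\Big(e^{|A|y+\frac\nu2Zy^2}\,F\big|_{a_i\mapsto a_i+\nu yz_i}\Big)=e^{|A|y}\,\mathsf HF ,
$$

because $\partial_{a_i}\circ e^{|A|y}=e^{|A|y}(\partial_{a_i}+y)$. Put $\Xi=e^{\frac\nu2\int_0^Z\ell^2}\,\mathsf H\Pi$. Proposition 2 and (18) give

$$
K_n[u_0]=\hbar^{1-n}e^{|A|y}\,\frac{e^{x\theta/\hbar}}{\cosh(k\theta/2)}\;\Xi . \tag{19}
$$

As explained in Section 2, we may now substitute integers for the $a_i$.

Set all times other than $x$ to zero. Theorem A and the chain rule give

$$
\sum_{d_1,\dots,d_n}\frac{\partial^n\phi^k}{\partial t^{a_1}_{d_1}\cdots\partial t^{a_n}_{d_n}}\prod_i z_i^{d_i}=K_n[u_0]-\delta_{n,1}\frac{e^{a_1y}}{z_1}. \tag{20}
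$$

*Extracting the integrals.* Assume $|A|=k(2g-2+n)$ and put $m=2g-1+n$. Apply $S(k\hbar\partial_x)/S(\hbar\partial_x)$ to (20), set $x=0$, and take the coefficient of $\varepsilon^{2g}e^{-ky}$.

By the definition of $\phi^k$, the coefficient of $e^{-ky}$ in $\frac{S(k\hbar\partial_x)}{S(\hbar\partial_x)}\phi^k$ is $\partial\mathcal F^k/\partial t^k_0$. So the left side of (20) yields the left side of Lemma 7. That is $\mu^{2g}Z$ times the left side of (5).

On the right side of (20), the last term does not contribute, since $n=1$ forces $g\geq1$. On (19), the operator $\hbar\partial_x$ acts as multiplication by $\theta$. Moreover

$$
\hbar^{1-n}e^{|A|y}q^m=\hbar^{2g}e^{-ky}.
$$

So the right side yields

$$
\mu^{2g}\,[q^m]\,\frac{S(k\theta)\;\Xi}{S(\theta)\cosh(k\theta/2)} .
$$

By (15), $q=\theta S(k\theta)/Z$ and $dq=\cosh(k\theta/2)\,d\theta/Z$. Write the coefficient as a residue against $dq/q^{m+1}$ and change variables. The result is

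$$
\mu^{2g}Z^m\,[\theta^m]\,\frac{\Xi}{S(\theta)S(k\theta)^m}.
$$

Dividing by $\mu^{2g}Z$ gives (5). ∎

## 6. Special cases and examples

### 6.1. One ψ-class

**Corollary C.** *Let $\Lambda=\log S$. Under the assumptions of Theorem B, for $0\le j\le g$,*

$$
\int_{\overline{\mathcal M}_{g,n}}2^{-j}P^{j,k}_g(A)\,\psi_1^{3g-3+n-j}
=[\theta^{2g}]\;e^{a_1\theta\Lambda'(k\theta)}\,\frac{\prod_{i>1}S(a_i\theta)}{S(\theta)S(k\theta)^{2g-1+n}}\cdot\frac{\big(\theta^2\Lambda''(k\theta)/2\big)^{g-j}}{(g-j)!}.
$$

*Proof.* Write $\Pi_n$ for $\Pi$, and let $z_n\to0$, so that $\lambda_n\to\infty$. Only the permutations with $n$ in the first or last position survive. Since $\ell(0)=\theta/2$ and $\ell(Z)=-\theta/2$, we get

$$
\Pi_n|_{z_n=0}=\theta S(a_n\theta)\,\Pi_{n-1}.
$$

At $z=(1,0,\dots,0)$ we therefore have $\Pi=\theta^{n-1}e^{a_1\bar\ell}\prod_{i>1}S(a_i\theta)$, where $\bar\ell=\int_0^1\ell$. The $\nu$-dependent factors in (5) multiply this by $\exp\big(\frac\nu2(\int_0^1\ell^2-\bar\ell^{\,2})\big)$.

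Direct integration gives

$$
\int_0^1e^{\xi\ell(s)}ds=\frac{S((k+\xi)\theta)}{S(k\theta)}.
$$

So $\ell$ has mean $\theta\Lambda'(k\theta)$ and variance $\theta^2\Lambda''(k\theta)$. Now take the coefficient of $\nu^{g-j}$. ∎

The case $j=g$ is the main formula of [CSS]. The case $k=0$, $n=2$ is the two-point formula of [BR2, BR].

### 6.2. The untwisted class

For $k=0$, put $\theta=qZ$. The right side of (5) becomes

$$
[q^{2g-2+n}]\;\exp\Big(\frac{\nu q^2Z^3}{24}-\frac\nu2\sum_iz_i\partial_{a_i}^2\Big)\sum_{\sigma\in S_n}\frac{\exp\big(\frac q2\sum_{i<j}(a_{\sigma(i)}z_{\sigma(j)}-a_{\sigma(j)}z_{\sigma(i)})\big)}{2\sinh(qZ/2)\;z_1\cdots z_n\prod_{i<n}(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})}.
$$

So the ψ-integrals of all lower-degree terms of Pixton's class are obtained by applying one heat operator to a generating function for the double ramification cycle.

### 6.3. Examples

These examples are checks and are not used in the proofs.

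Theorem B gives

$$
\int_{\overline{\mathcal M}_{2,1}}\tfrac12P_2^{1,k}(3k)\,\psi_1^3=\frac{k^2}{720}-\frac1{576},\qquad
\int_{\overline{\mathcal M}_{2,2}}\tfrac12P^{1,0}_2(a,-a)\,\psi_1^2\psi_2^2=\frac{a^2}{240}-\frac1{144}.
$$

Both agree with a direct evaluation of (1), using $\langle\tau_1\rangle_1=\frac1{24}$, $\langle\tau_4\rangle_2=\frac1{1152}$ and $\langle\tau_2\tau_3\rangle_2=\frac{29}{5760}$.

For $a_1+a_2=4k$, formula (6) gives

$$
\int\mathrm{DR}^k_2(a_1,a_2)\,\psi_1^2\psi_2=3\int\mathrm{DR}^k_2(a_1,a_2)\,\psi_1^3+\frac{k(k-a_2)(5k^2-a_1a_2-5)}{720}.
$$

At $a_2=k$ this is the dilaton equation.

For $k=1$ and $A=(5,-1)$, the integrals of $\psi_1^3$, $\psi_1^2\psi_2$, $\psi_1\psi_2^2$ and $\psi_2^3$ are

$$
\frac{19}{1152},\qquad\frac{73}{1152},\qquad\frac{97}{1152},\qquad\frac{43}{1152}.
$$

So $(5\psi_1+\psi_2)\psi_1\psi_2$ integrates to $\frac{462}{1152}$. The splitting formula of [CSS] gives the same value, as $3\cdot\frac{15}{24}\cdot\frac3{24}+\frac16$.
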